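\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CF}{\mathcal F}
\newcommand{\CO}{\mathcal O}
\newcommand{\CT}{\mathcal T}
\newcommand{\CU}{\mathcal U}
\newcommand{\CH}{\mathcal H}
\newcommand{\CM}{\mathcal M}
\newcommand{\CL}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\RH}{\operatorname{RH}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\CE}{\operatorname{CE}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Sym}{\operatorname{Sym}}
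\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\RHom}{R\mathcal{H}om}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Lotimes}{\otimes^{\mathbb L}}

\begin{document}

\title[Riemann--Hilbert for conical singular foliations]
{Higher Riemann--Hilbert Correspondence and Canonical Extensions
for Conical Singular Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32S65; Secondary 32S20, 32S22, 14F08, 18N60}
\keywords{singular foliation, Riemann--Hilbert correspondence,
infinity-local system, canonical extension, logarithmic comparison theorem}

\begin{abstract}
Let $\CF$ be a singular holomorphic foliation whose singular leaves are
conical: transversally, $\CF$ contains a weighted Euler field and has
no element of negative weight.  We prove that every perfect complex
with flat leafwise connection on the regular part extends uniquely
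across the singular leaves, once its exponents are confined to strips
whose widths are the weighted codimensions.  The resulting
Riemann--Hilbert functor is an equivalence of stable
infinity-categories.  For the vector fields tangent to a subvariety,
its target is the category of all infinity-local systems on the
complement.  This gives Deligne's canonical extension without normal
crossings and without blowing up, for every subspace arrangement,
generic determinantal variety, reflection discriminant and
quasi-homogeneous isolated hypersurface singularity.  It also gives a
derived logarithmic comparison theorem with no freeness hypothesis,
valid in cases where the classical one is false.  For isolated
hypersurface singularities, this comparison holds if and only if the
singularity is quasi-homogeneous.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Flat connections on a manifold correspond to local systems.  Deligne
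showed that this survives the addition of a normal crossing boundary:
a local system on the complement has a unique logarithmic extension
whose residue eigenvalues have real part in $[0,1)$ \cite{Del70}.
Block and Smith showed that it survives the passage to complexes: flat
superconnections on a compact manifold correspond to infinity-local
systems \cite{BS14}.  This paper proves a theorem of both kinds at
once for a class of singular foliations.  The use of complexes is what
allows the normal crossing hypothesis to be removed.

\subsection{Prior work}

Arias Abad and Sch\"atz integrate representations up to homotopy of
Lie algebroids \cite{AS13}.  Zeng proves a higher Riemann--Hilbert
equivalence for regular smooth foliations of compact manifolds, and
poses the problem of a singular version in which the foliation is
replaced by its universal $L_\infty$-algebroid \cite{Zen25}.  That
problem is our starting point.  The universal algebroid is due to
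Laurent-Gengoux, Lavau and Strobl \cite{LLS20}.  Recent work in this
direction includes higher holonomy for higher Lie algebroids
\cite{HP26} and the study of an affine singular foliation
\cite{Zen26}.  Zeng's proposed target is a representation category of
a higher groupoid.  We work holomorphically and obtain a target that
involves only the regular part of the foliation.

To\"en and Vezzosi prove a Riemann--Hilbert theorem for quasi-smooth
rigid derived foliations that are nonsingular in codimension one, and
a more general one for nilpotent crystals \cite{TV23}.  Their target
consists of modules over a sheaf of derived first integrals on the
whole variety.  Our objects may have arbitrary monodromy around the
singular set.  Deligne's theory has been extended to toroidal
boundaries by Kato--Nakayama, Ogus and Achinger
\cite{KN99,Ogu03,Ach23}.  For other boundaries the usual first step is
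a resolution of singularities.

The cohomological part of the problem has its own history.  A divisor
$D$ satisfies the \emph{logarithmic comparison theorem} if K.~Saito's
complex $\Omega^\bullet(\log D)$ \cite{Sai80} computes the cohomology
of the complement locally.  Castro-Jim\'enez, Narv\'aez-Macarro and
Mond proved this for locally quasi-homogeneous free divisors
\cite{CNM96}; see \cite{CN09} for coefficients in a given logarithmic
connection.  Bath proved it for hyperplane arrangements, also with
suitable rank-one twists \cite{Bat24}.  It is false for many simple
non-free divisors.  A quasi-homogeneous isolated singularity in at
least three variables satisfies it only when its link is a rational
homology sphere, by Holland and Mond \cite{HM98}; see also
\cite{BaS22}.  For example, it fails for the cone over a smooth plane
cubic.

Two ideas in our proof are borrowed.  The use of an Euler field to
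kill local cohomology comes from \cite{CNM96}.  The selection of
extensions by an interval of weights is modelled on the window
theorems of geometric invariant theory, due to Teleman,
Halpern-Leistner and Ballard--Favero--Katzarkov
\cite{Tel00,HL15,BFK19}.  Those theorems do not apply here.  A singular
foliation comes with no group action, its isotropy is an
$L_\infty$-algebra, and its weights are arbitrary complex numbers.

\subsection{Main results and proof strategy}

Let $\CF$ be a singular holomorphic foliation of a complex manifold
$X$.  A leaf $L$ is \emph{conical} if, in weighted coordinates $z_i$
transverse to $L$, the foliation contains
$E=\sum w_iz_i\partial_{z_i}$ and is generated by fields of
nonnegative weight.  We put $w(L)=\sum w_i$.  A \emph{perfect crystal}
is a perfect complex with a flat connection along a resolution of
$\CF$.  Its \emph{exponents} along $L$ are the eigenvalues of $E$ on
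its derived fiber.  We write $\DR_\CF(M)$ for its
Chevalley--Eilenberg complex and $\CE(\CF)=\DR_\CF(\CO_X)$.  Precise
definitions are in Section~\ref{sec:foundations}.

\begin{thm}[Higher Riemann--Hilbert correspondence]\label{thm:main}
Let $Z\subset X$ be a closed union of conical leaves, and suppose that
$\CF$ is regular on $U=X\setminus Z$.  Let $j:U\to X$ be the inclusion
and $\CO_\CF$ the sheaf of holomorphic first integrals on $U$.  Choose
a real number $a_L$ for each leaf $L\subset Z$.  Let $\Perf_a(X,\CF)$
be the infinity-category of perfect crystals whose exponents $\mu$
along each such $L$ satisfy
\[
 a_L\leq\re\mu<a_L+w(L).
\]
\begin{enumerate}
\item The functor $\RH(M)=\DR_\CF(M)|_U$ is an equivalence
\[
 \RH:\Perf_a(X,\CF)\xrightarrow{\ \sim\ }\Perf(\CO_\CF).
\]
\item If $M$ is any perfect crystal such that no exponent along any
$L\subset Z$ is an integer $\geq w(L)$, then
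$\DR_\CF(M)\simeq Rj_*\RH(M)$.
\item If $\CF|_U$ is the whole tangent sheaf, the target in
\textup{(1)} is the category $\Loc(U)$ of infinity-local systems with
perfect fibers, and $\CE(\CF)\simeq Rj_*\C_U$.
\end{enumerate}
\end{thm}

Neither compactness of $X$ nor local freeness of $\CF$ is assumed.
For a nowhere dense closed analytic subset $Y\subset X$, let $\CF_Y$
be the foliation of vector fields preserving the ideal of $Y$.

\begin{thm}[Logarithmic correspondence]\label{thm:log}
The foliation $\CF_Y$ is conical along $Y$ in each of the following
cases:
\begin{enumerate}
\item[(a)] near each of its points, $Y$ is a cone with vertex at that
point in suitable coordinates;
\item[(b)] $Y$ is a hypersurface with quasi-homogeneous isolated
singularities;
\item[(c)] $Y$ is the discriminant of a finite complex reflection
group.
\end{enumerate}
In these cases, therefore,
\[
 \Perf_a(X,\CF_Y)\simeq\Loc(X\setminus Y),
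 \qquad
 \CE(\CF_Y)\simeq Rj_*\C_{X\setminus Y}.
\]
Conversely, if the second formula holds for a hypersurface with
isolated singularities, then all of them are quasi-homogeneous.
\end{thm}

Case (a) includes all subspace arrangements, the diagonals in powers
of a complex manifold, generic determinantal varieties, and cones over
smooth projective varieties.  For normal crossings and $a=0$, the
inverse of $\RH$ sends a local system to Deligne's extension.  In
general it produces a complex, already for three lines through a point
in the plane (Example~\ref{ex:lines}).

The argument has three steps.  The Euler field acts null-homotopically
on every morphism complex.  A condition on exponents makes it act
invertibly on local cohomology along the leaf, which therefore
vanishes.  This gives full faithfulness.  Next, the Euler flow and
GAGA extend a single sheaf with connection across a leaf, and finitely
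many modifications along the leaf move its exponents into the
prescribed strip.  Finally, full faithfulness assembles these
extensions, first over the cohomology sheaves of a complex and then
over an open cover.

\section{Conventions and foundations}\label{sec:foundations}

Throughout, $X$ is a complex manifold of dimension $n$, with structure
sheaf $\CO$ and tangent sheaf $\CT$.  Gradings of complexes are
cohomological.  We write $R\Gamma_S$ for the sheaf-valued local
cohomology functor with supports in $S$, and $\CH^i_S$ for its
cohomology sheaves.

\subsection{Singular foliations and conical leaves}

A \emph{singular foliation} is a coherent subsheaf $\CF\subset\CT$
closed under the bracket.  It is \emph{regular} where it is a
subbundle.  The leaf through $x$ has tangent space
$\{\xi(x):\xi\in\CF_x\}$.

A \emph{weighted chart} is a polydisc $B=B_0\times B_1$ with
coordinates $(z_1,\dots,z_m,y_1,\dots,y_{n-m})$, where $m\geq1$,
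together with positive integers $w_1,\dots,w_m$.  Its Euler field is
$E=\sum w_iz_i\partial_{z_i}$.  A vector field $\xi$ has weight $k$ if
$[E,\xi]=k\xi$.  Let $I_k\subset\CO$ be the ideal generated by the
monomials $z^\alpha$ with $\sum w_i\alpha_i\geq k$.

\begin{defn}\label{def:conical}
A weighted chart is \emph{conical} if $\CF|_B$ is generated by the
$\partial_{y_l}$ and by polynomial vector fields
$\xi_1=E,\xi_2,\dots,\xi_r$ in the variables $z$, each homogeneous of
nonnegative weight.  The $\xi_i$ then vanish on $\{z=0\}$, which is a
plaque of a leaf.  A leaf $L$ is \emph{conical} if it is covered by
such plaques, for charts that define the same ideals $I_k$ near their
common points on $L$.  We fix such charts, and allow them to be shrunk
and recentered along $L$.
\end{defn}

The filtration $I_\bullet$ is a weighting in the sense of \cite{LM23}.
The ranks of the $I_k/I_{k+1}$ determine the $w_i$, so
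$w(L)=\sum w_i$ is well defined.  Inside a chart we write $L$ for the
plaque $\{z=0\}$, $\CO_L=\CO/I_1$, and $w=w(L)$.

We say that $\CF$ is \emph{conical along} $Z$ if $Z$ is a closed union
of conical leaves.  Let $Z_k\subset Z$ be the union of the leaves of
dimension at most $k$.  It is closed, by semicontinuity of rank.  In a
conical chart $E$ vanishes only on $\{z=0\}$, so all other points lie
on leaves of larger dimension.  Hence $Z_k\setminus Z_{k-1}$ is a
closed submanifold of $X\setminus Z_{k-1}$, and it meets each of its
conical charts exactly in the plaque.

In a conical chart, let $\CF^{\mathrm{alg}}$ be the graded
$\C[z]$-module of vector fields generated by the $\partial_{y_l}$ and
the $\xi_i$.  Since $\CO$ is flat over $\C[z]$,
\begin{equation}\label{eq:alg}
 \CF|_B=\CO\otimes_{\C[z]}\CF^{\mathrm{alg}}.
\end{equation}
Setting $y=0$ and taking homogeneous components in an expression for
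$[\xi_i,\xi_{i'}]$ shows that $\CF^{\mathrm{alg}}$ is closed under the
bracket.

\subsection{Perfect crystals}

A \emph{resolution} of $\CF$ is a sheaf of dg Lie algebroids $\g$ in
degrees $\leq0$, whose terms have free stalks and whose anchor is a
quasi-isomorphism $\g\to\CF$.  If $\CF$ is locally free we may take
$\g=\CF$.

Resolutions always exist globally.  The functor sending a Lie
algebroid $\mathfrak a$ to the action algebroid
$\CO\otimes_\C\mathfrak a$ is a comonad.  It makes the bar resolution
$\CO^{\otimes(\bullet+1)}\otimes_\C\CF$ into a simplicial Lie
algebroid, whose normalized chains form a resolution under the shuffle
bracket.  The same construction applied to any resolution $\g$ maps
quasi-isomorphically both to $\g$ and to this canonical one.  See
\cite{Nui19a} for the homotopy theory of dg Lie algebroids.

A \emph{$\g$-module} is a complex of $\CO$-modules with a flat
$\g$-connection $\nabla$, that is, a dg module over the enveloping
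algebra $\CU$ of $\g$.  The Poincar\'e--Birkhoff--Witt theorem gives
$\operatorname{gr}\CU=\Sym_\CO\g$ \cite{Rin63,Nui19a}.  Thus $\CU$ is
a bounded above complex of flat $\CO$-modules on either side, and a
quasi-isomorphism of resolutions induces one of enveloping algebras.
The derived infinity-category of $\g$-modules is therefore independent
of $\g$.

\begin{defn}
A \emph{perfect crystal} is an object of this derived category whose
cohomology sheaves are $\CO$-coherent and locally almost all zero.
Perfect crystals form a stable infinity-category $\Perf(X,\CF)$.  We
write $\RHom_\CF(M,N)$ for the derived sheaf of $\CU$-linear maps, and
\[
 \DR_\CF(M)=\RHom_\CF(\CO,M),\qquad \CE(\CF)=\DR_\CF(\CO).
\]
\end{defn}

As $X$ is smooth, a perfect crystal is perfect over $\CO$.  Its
truncations are perfect crystals, because $\CU$ lies in degrees
$\leq0$.  Its cohomology sheaves are coherent sheaves with a flat
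$\CF$-connection, which we call \emph{$\CF$-sheaves}.  Derived tensor
products and duals over $\CO$ of perfect crystals are perfect
crystals.  As for any sheaf of dg algebras, the derived categories over
the open subsets of $X$ form a sheaf of infinity-categories.  So do
any full subcategories defined by local conditions.

For a vector field $E$, an \emph{$E$-connection} on a complex of
$\CO$-modules is a chain endomorphism $\nabla$ satisfying
$\nabla(fs)=E(f)s+f\nabla s$.  A local lift $\varepsilon\in\g^0$ of
$E\in\CF$ gives an $E$-connection $\nabla_\varepsilon$ on each
$\g$-module, and the $E$-connection $[\varepsilon,-]$ on $\g$.

\begin{lem}\label{lem:ce}
Let $M,N$ be perfect crystals.  Locally, $\RHom_\CF(M,N)$ is
represented by a bounded below complex $C$ of flabby sheaves with a
decreasing filtration $F^pC$, $p\geq0$, having these properties.
\begin{enumerate}
\item The filtration splits in each degree, and $F^pC$ lies in degrees
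$\geq p-c$ for a constant $c$.
\item The graded piece $\operatorname{gr}^pC$ is a complex of flabby
$\CO$-modules representing the perfect complex
\[
 K_p=\bigl(\Sym^p(\g[1])\bigr)^\vee\Lotimes M^\vee\Lotimes N .
\]
\item Each $\varepsilon\in\g^0$ with anchor $E$ acts on $C$ by a
null-homotopic filtered endomorphism.  On $K_p$ it induces the tensor
product of the $E$-connections above.
\end{enumerate}
\end{lem}

\begin{proof}
Locally we may take $M$ bounded above and $N$ bounded below.  Resolve
$N$ by coinduced modules $\sHom_\CO(\CU,J)$, where the $J$ are
complexes of injective $\CO$-modules with a common lower bound.  After
totalizing, we may assume that $N$ is K-injective over $\CU$, bounded
below, and termwise injective over $\CO$.

The Spencer complex $\CU\otimes\Sym(\g[1])\otimes M$ resolves $M$,
since its associated graded is a Koszul complex tensored with $M$.  We
may therefore take
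\[
 C=\sHom_\CO\bigl(\Sym(\g[1])\otimes M,\,N\bigr),
\]
with the Chevalley--Eilenberg differential, filtered by symmetric
degree.  Sheaves of maps into an injective module are flabby, and
$\Sym^p(\g[1])$ is a complex of flat modules in degrees $\leq-p$.  It
is perfect, being a summand of a tensor power of $\g[1]\simeq\CF[1]$.
This proves (1) and (2).  The endomorphism in (3) is the Lie
derivative $[d,\iota_\varepsilon]$.
\end{proof}

\begin{rem}
If $\CF$ is locally free, then
$\DR_\CF(M)=\bigwedge^\bullet\CF^\vee\otimes M$.  In general, homotopy
transfer from $\g$ to a local finite free resolution of $\CF$ gives
the universal $L_\infty$-algebroid of \cite{LLS20}.  Thus $\CE(\CF)$
is a global model for its Chevalley--Eilenberg algebra, and perfect
crystals play the role of its cohesive modules; compare
\cite{Nui19b}.  The proofs do not use this description.
Corollary~\ref{cor:super} returns to explicit superconnections.
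\end{rem}

\subsection{Exponents}

Fix a conical chart centered at $x\in L$.  Give the Koszul complex of
$(z,y)$ the $E$-connection for which the generator attached to $z_i$
has eigenvalue $w_i$ and the generator attached to $y_l$ has
eigenvalue $0$.  If $K$ is a perfect complex with an $E$-connection,
tensoring with this Koszul complex defines an endomorphism of the
finite-dimensional space
\[
 K(x)=H^\bullet(K\Lotimes\C_x).
\]
Its eigenvalues are the \emph{exponents} of $K$ at $x$.  They form a
set $\Exp_x(K)$.

\begin{lem}\label{lem:minimal}
Near $x$ there are a bounded complex $P$ of finite free modules whose
differential vanishes at $x$, an $E$-connection $E+A$ on $P$, and a
quasi-isomorphism $P\to K$ commuting with the connections up to an
$\CO$-linear homotopy.  The exponents of $K$ are the eigenvalues of
the matrix $A(x)$.  Exponents add under derived tensor products and
change sign under duality.
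\end{lem}

\begin{proof}
Choose a minimal free model $\varphi:P\to K_x$ over $\CO_x$, and let
$\nabla^0$ act on $P$ by $E$ in a basis.  The maps
$\alpha=[d,\nabla^0]$ and $\beta=\nabla\varphi-\varphi\nabla^0$ are
$\CO_x$-linear.  They satisfy $[d,\alpha]=0$ and
$[d,\beta]=-\varphi\alpha$.  Since $\Hom(P,P)\to\Hom(P,K_x)$ is a
quasi-isomorphism, there are linear maps $A$ and $h$ with
\[
 [d,A]=-\alpha,\qquad \beta=\varphi A+[d,h].
\]
Then $\nabla^0+A$ is the required connection and $h$ is the homotopy.
These finitely many germs extend to a neighborhood, where $\varphi$
remains a quasi-isomorphism by coherence.  Tensoring with the Koszul
complex identifies the endomorphism of $K(x)$ with $A(x)$.  The last
statement follows by taking tensor products and duals of such models.
\end{proof}

For a perfect crystal we use the connection $\nabla_\varepsilon$.  Two
lifts of $E$ differ locally by a boundary in $\g$, so the exponents do
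not depend on the lift.

Let $V$ be an $\CF$-sheaf on the chart with $I_1V=0$.  The operators
$\nabla_{\partial_{y_l}}$ make $V$ a flat vector bundle on $L$, and
$\nabla_E$ is a horizontal endomorphism of it.  Its eigenvalues are
constant, and $V=\bigoplus_\mu V_\mu$ is the sum of the generalized
eigenbundles.  If $\xi\in\CF$ has weight $k$, then
$[\nabla_E,\nabla_\xi]=k\nabla_\xi$, so
\begin{equation}\label{eq:shift}
 \nabla_\xi V_\mu\subset V_{\mu+k}.
\end{equation}

\begin{lem}\label{lem:exp}
For a perfect crystal $M$, the set $\Exp_x(M)$ is the set of
eigenvalues of $\nabla_E$ on $V=\bigoplus_i\CH^i(M\Lotimes\CO_L)$.  It
is independent of the point $x\in L$ and of the chart.
\end{lem}

\begin{proof}
Since $V$ is a vector bundle on $L$, its fiber at $x$ is $M(x)$.  This
proves the first statement and local constancy in $x$.

Let $E'$ be the Euler field of another chart.  Both fields act by $k$
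on $I_k/I_{k+1}$, so $E'-E$ maps each $I_k$ into $I_{k+1}$.  Express
$E'-E$ in the generators of $\CF$ and separate the values of the
coefficients at $z=0$.  This gives
\[
 E'-E=\eta_0+\eta_++\eta',
\]
where $\eta_0$ has weight zero, $\eta_+$ is a finite sum of
homogeneous sections of $\CF$ of positive weight, and
$\eta'\in I_1\CF$.  The last two terms raise the filtration, so
$\eta_0$ does too, and hence $\eta_0=0$.  The field $\eta'$ acts by
zero on $V$.  By \eqref{eq:shift}, $\nabla_{E'}$ is block triangular
with the same diagonal blocks as $\nabla_E$.
\end{proof}

We denote this set by $\Exp_L(M)$.  Note that $\Exp_L(\CO)=\{0\}$.

\section{De Rham comparison along conical leaves}

\subsection{The Euler operator on local cohomology}

We continue to work in a conical chart centered at $x$.

\begin{lem}\label{lem:euler}
Let $K$ be a perfect complex with an $E$-connection $\nabla$.  If no
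exponent of $K$ at $x$ is an integer $\geq w$, then $\nabla$ is
bijective on $\CH^i_L(K)_x$ for every $i$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:minimal} we may replace $K$ by $P$.  Filtering $P$
by its terms, we may assume that $K=\CO^r$ and $\nabla=E+A$, where no
eigenvalue of $A(x)$ is an integer $\geq w$.

The cover of $B\setminus L$ by the sets $\{z_i\neq0\}$ shows that
$\CH^i_L(\CO^r)$ vanishes for $i\neq m$.  It identifies
$\CH^m_L(\CO^r)_x$ with the union over $s>0$ of the Fr\'echet spaces
$H_s$ of series
\[
 u=\sum_{\alpha\in\Z_{<0}^m}u_\alpha(y)z^\alpha,
 \qquad
 \|u\|_{s,t}=\sum_\alpha\sup_{|y|<s}|u_\alpha(y)|\,
 t^{\alpha_1+\dots+\alpha_m},
\]
with $u_\alpha$ holomorphic and $\|u\|_{s,t}<\infty$ for all $t>0$.
A holomorphic function acts by multiplying the series and discarding
the monomials that have a nonnegative exponent.

We have $Ez^\alpha=-k(\alpha)z^\alpha$, where
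$k(\alpha)=-\sum w_i\alpha_i$ is an integer $\geq w$.  The matrices
$A(x)-k$, for integers $k\geq w$, are invertible, and their inverses
have norms bounded by some $c$.  The linear growth of $k(\alpha)$ is
absorbed by halving $t$.  Hence $E+A(x)$ is bijective on $H_s$, and
its inverse $G$ has norm at most $c$ for each $\|\cdot\|_{s,t}$.

Put $A'=A-A(x)$, and define $\|A'\|_{s,t}$ by the same formula from
its Taylor series in $z$.  Then
$\|A'u\|_{s,t}\leq\|A'\|_{s,t}\|u\|_{s,t}$, and
$\|A'\|_{s,t}\leq1/(2c)$ for all sufficiently small $s$ and $t$.  The
norms with small $t$ define the topology of $H_s$.  The Neumann series
therefore inverts $1+GA'$ on $H_s$ for small $s$.  Finally,
$E+A=(E+A(x))(1+GA')$.
\end{proof}

\subsection{Full faithfulness}

\begin{thm}[Vanishing along a leaf]\label{thm:vanishing}
Let $M,N$ be perfect crystals on a conical chart.  Suppose that
\begin{equation}\label{eq:nonres}
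 \nu-\mu\notin\Z_{\geq w(L)}
 \quad\text{for all }\mu\in\Exp_L(M),\ \nu\in\Exp_L(N).
\end{equation}
Then $R\Gamma_L\RHom_\CF(M,N)=0$.
\end{thm}

\begin{proof}
Fix $x\in L$.  The module $\CF^{\mathrm{alg}}$ is nonnegatively
graded, so all generators in its minimal graded free resolution have
nonnegative weight.  By \eqref{eq:alg}, the exponents of
$(\CF,[E,-])$ are nonnegative integers.  The anchor intertwines
$[\varepsilon,-]$ with $[E,-]$, so the same holds for $\g$.  It then
holds for $\Sym^p(\g[1])$, a summand of a tensor power.

Every exponent of the complex $K_p$ of Lemma~\ref{lem:ce} thus has the
form $\nu-\mu-k$ with $k\in\Z_{\geq0}$.  By \eqref{eq:nonres} it is
not an integer $\geq w$.  Lemma~\ref{lem:euler} shows that
$\varepsilon$ acts by a quasi-isomorphism on each
$(\Gamma_L\operatorname{gr}^pC)_x$, hence on each
$(\Gamma_L(C/F^pC))_x$.  In any bounded range of degrees $C$ equals
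$C/F^pC$ for large $p$.  So $\varepsilon$ acts by a quasi-isomorphism
on $(\Gamma_LC)_x$.  This action is null-homotopic, and the complex is
therefore acyclic.
\end{proof}

\begin{cor}\label{cor:ff}
Let $\CF$ be conical along $Z$, and let $j:X\setminus Z\to X$ be the
inclusion.  If \eqref{eq:nonres} holds for every leaf $L\subset Z$,
then
\[
 \RHom_\CF(M,N)\xrightarrow{\ \sim\ }Rj_*j^{-1}\RHom_\CF(M,N).
\]
\end{cor}

\begin{proof}
Apply the triangles
$R\Gamma_{Z_{k-1}}\to R\Gamma_{Z_k}\to R\Gamma_{Z_k\setminus Z_{k-1}}$
to $\RHom_\CF(M,N)$.  The third term is the direct image from
$X\setminus Z_{k-1}$ of local cohomology along a closed submanifold,
and it vanishes by Theorem~\ref{thm:vanishing}.  By induction,
$R\Gamma_Z\RHom_\CF(M,N)=0$.
\end{proof}

\section{Canonical extension and descent}

\subsection{Extension of a single sheaf}

We use the relative Cauchy theorem
\cite[Th\'eor\`eme I.2.23]{Del70}.  For a submersion $p$, it says that
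a coherent sheaf with an integrable connection along the fibers is
obtained by extension of scalars from its sheaf of horizontal
sections.  That sheaf is locally $p^{-1}$ of a coherent sheaf on the
base.

\begin{lem}\label{lem:sheaf}
In a conical chart $B$, every $\CF$-sheaf $\CM$ on $B\setminus L$
extends to an $\CF$-sheaf on $B$.
\end{lem}

\begin{proof}
Apply the Cauchy theorem to the fields $\partial_{y_l}$.  Since $B_1$
is contractible, $\CM$ is pulled back from $B_0\setminus0$.  The
operators $\nabla_{\xi_i}$ commute with the
$\nabla_{\partial_{y_l}}$, so they descend as well.  We may therefore
assume that $B=B_0$ and $L=\{0\}$.  The $\xi_i$ define $\CF$ on all of
$\C^m$.

Let $\phi_t(z)=(e^{w_it}z_i)_i$ be the complex flow of $E$.  It
preserves $\CF$, and it maps $B\setminus0$ to itself for $\re t\leq0$.
The Cauchy theorem integrates $\nabla_E$ to isomorphisms
$\phi_t^*\CM\simeq\CM$ for these $t$.  By flatness they are
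isomorphisms of $\CF$-sheaves.  Gluing the translates of $\CM$ under
the real flow extends it to an $\CF$-sheaf on $\C^m\setminus0$,
equivariant for all $t\in\C$.

Since $\phi_{2\pi i}$ is the identity, the lift of the flow at time
$2\pi i$ is an $\CO$-linear automorphism $T$ of $\CM$ commuting with
the connection.  The pair $(\CM,T)$ descends to the compact Hopf
manifold $(\C^m\setminus0)/\langle\phi_1\rangle$.  Endomorphisms of a
coherent sheaf on a compact manifold form a finite-dimensional space,
so the algebra $\C[T]$ is finite-dimensional.  Choose $S\in\C[T]$ with
$e^{2\pi iS}=T$.  Then $\nabla_E-S$ integrates to a
$\C^*$-equivariant structure on $\CM$.  Put
\[
 \Gamma_k=\{s\in H^0(\C^m\setminus0,\CM):(\nabla_E-S)s=ks\},
 \qquad
 \Gamma=\bigoplus_{k\geq0}\Gamma_k .
\]

The graded $\C[z]$-module $\Gamma$ is finitely generated, and
$\CO\otimes_{\C[z]}\Gamma\to\CM$ is an isomorphism off the origin.  If
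all $w_i=1$, then $\CM$ descends to $\mathbb P^{m-1}$, and these
assertions follow from GAGA and Serre's description of coherent
sheaves by graded modules \cite{Ser56}.  In general, pull back along
the finite map $z_i=u_i^{w_i}$, apply this case, and take invariants
under the finite group of the covering.

Since $S$ commutes with the connection, a field $\xi_i$ of weight $l$
maps $\Gamma_k$ to $\Gamma_{k+l}$.  As $l\geq0$, it preserves
$\Gamma$.  Thus $\Gamma$ has a flat $\CF^{\mathrm{alg}}$-connection.
By \eqref{eq:alg}, $\CO\otimes_{\C[z]}\Gamma$ is the required
$\CF$-sheaf.
\end{proof}

\subsection{Moving the exponents}

In this subsection all crystals are defined on a conical chart $B$ and
have bounded cohomology.

\begin{lem}\label{lem:raise}
Let $M$ be a perfect crystal with $\Exp_L(M)\neq\varnothing$, and let
$\lambda$ be the least real part of its exponents.  There is a
morphism of perfect crystals $M'\to M$, invertible off $L$, with the
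following property.  Every exponent of $M'$ has real part greater than
$\lambda$, and is either an exponent of $M$ or of the form
\[
 \mu+k,\qquad \mu\in\Exp_L(M),\quad\re\mu=\lambda,\quad
 k\in\{1,\dots,w\}.
\]
\end{lem}

\begin{proof}
Let $V$ be an $\CF$-sheaf with $I_1V=0$.  The Koszul complex shows
that its exponents are the numbers
\begin{equation}\label{eq:koszul}
 \mu+\sum_{i\in J}w_i,\qquad J\subset\{1,\dots,m\},
\end{equation}
where $\mu$ is an eigenvalue of $\nabla_E$ on $V$.  Consider those $V$
whose eigenvalues belong to $\Exp_L(M)$.  Let $\mathsf A^=$ be the
stable subcategory generated by the ones whose eigenvalues all have
real part $\lambda$.  Let $\mathsf A^>$ be generated by the ones whose
eigenvalues all have larger real part.

By \eqref{eq:koszul}, exponents in $\mathsf A^=$ have real part at
most $\lambda+w$, and exponents in $\mathsf A^>$ have real part
greater than $\lambda$.  All these objects are supported on $L$.
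Theorem~\ref{thm:vanishing} therefore gives
\[
 \RHom_\CF(\mathsf A^>,\mathsf A^=)=0 .
\]
It follows that the objects $Q$ fitting in a triangle
\begin{equation}\label{eq:triangle}
 Q^>\longrightarrow Q\longrightarrow Q^=,
 \qquad Q^>\in\mathsf A^>,\quad Q^=\in\mathsf A^=,
\end{equation}
are closed under shifts and cones.

Take $Q=M\Lotimes\CO_L$, and let $V$ be one of its cohomology sheaves.
The eigenvalues of $V$ are exponents of $M$, by Lemma~\ref{lem:exp}.
By \eqref{eq:shift} and the absence of negative weights,
$\bigoplus_{\re\mu>\lambda}V_\mu$ is an $\CF$-subsheaf.  So each $V$
fits in a triangle \eqref{eq:triangle}, and hence $Q$ does.

Let $M'$ be the fiber of the composite $M\to Q\to Q^=$.  The fibers of
the two arrows are $M\Lotimes I_1$ and $Q^>$.  The exponents of $I_1$
are the sums $\sum_{i\in J}w_i$ with $J\neq\varnothing$.  Both fibers,
and therefore $M'$, have only exponents of real part greater than
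$\lambda$.  On the other hand,
$\Exp_L(M')\subset\Exp_L(M)\cup\Exp_L(Q^=)$.  Now apply
\eqref{eq:koszul}.
\end{proof}

\begin{prop}\label{prop:strip}
Let $a\in\R$.  Every perfect crystal $M$ on $B$ agrees off $L$ with
one whose exponents have real parts in $[a,a+w)$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:raise} repeatedly, as long as $\lambda<a$.  The
exponents stay in $\Exp_L(M)+\Z_{\geq0}$ and $\lambda$ strictly
increases, so the process stops.  At the end all real parts are at
least $a$.  Every newly created exponent has real part less than
$a+w$.

It remains to arrange that all real parts are less than $a+w$ at the
start.  Run the process on $M^\vee$ with $-a$ in place of $a$, and
dualize the result.  This gives a crystal that agrees with $M$ off $L$
and whose exponents have real part at most $a$.
\end{proof}

\subsection{Descent and the correspondence}

The next theorem does not require $\CF$ to be regular outside $Z$.

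\begin{thm}[Canonical extension]\label{thm:extension}
If $\CF$ is conical along $Z$, then for every choice of the numbers
$a_L$, restriction is an equivalence
\[
 \Perf_a(X,\CF)\xrightarrow{\ \sim\ }\Perf(X\setminus Z,\CF).
\]
\end{thm}

\begin{proof}
For an open set $W\subset X$, let $\mathsf P(W)$ be the category of
perfect crystals on $W$ that satisfy the strip condition at every
point of $Z\cap W$.  Put $X_k=X\setminus Z_{k-1}$, so that $X_0=X$ and
$X_n=X\setminus Z$.  It suffices to prove that each restriction
$\mathsf P(X_k)\to\mathsf P(X_{k+1})$ is an equivalence.

As $W$ ranges over the open subsets of $X_k$, the functors
\[
 \mathsf P(W)\longrightarrow\mathsf P(W\cap X_{k+1})
\]
form a morphism of sheaves of infinity-categories.  Two exponents in
the same strip satisfy $\re(\nu-\mu)<w(L)$.  So these functors are
fully faithful by Theorem~\ref{thm:vanishing}.  A fully faithful
morphism of sheaves of infinity-categories is an equivalence as soon
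as it is locally essentially surjective.  We need only check this in a
conical chart $B$ for a leaf $L$ of dimension $k$.

Let $N\in\mathsf P(B\setminus L)$.  The supports of its cohomology
sheaves are invariant under the flows of $E$ and the $\partial_{y_l}$.
A compact subset of $B\setminus L$ meets every orbit of these flows,
so $N$ has bounded cohomology.

Let $\mathsf P'$ consist of the bounded perfect crystals on $B$ that
satisfy the strip condition along $L$, with no condition elsewhere.
It is a stable subcategory, and its restriction functor to
$B\setminus L$ is fully faithful.  The essential image is therefore
closed under shifts and cones.  It contains all $\CF$-sheaves, by
Lemma~\ref{lem:sheaf} and Proposition~\ref{prop:strip}.  Hence it
contains $N$.  The resulting extension lies in $\mathsf P(B)$, because
the conditions at points outside $L$ concern only $N$.
\end{proof}

The regular case is classical.  We include the argument.  Here
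$\Perf(\CO_\CF)$ denotes the complexes of $\CO_\CF$-modules that are
locally quasi-isomorphic to bounded complexes of finite free modules.

\begin{prop}\label{prop:regular}
If $\CF$ is regular on $U$, then
$\DR_\CF:\Perf(U,\CF)\to\Perf(\CO_\CF)$ is an equivalence.
\end{prop}

\begin{proof}
Take $\g=\CF$.  On the full derived categories, $\DR_\CF$ has left
adjoint $\CO\otimes_{\CO_\CF}-$, and $\CO$ is flat over $\CO_\CF$.
The unit is invertible on $\CO_\CF$ by the holomorphic Poincar\'e
lemma with parameters.  It is therefore invertible on all perfect
complexes.  By the Cauchy theorem, every $\CF$-sheaf is
$\CO\otimes_{\CO_\CF}\mathcal K$, where $\mathcal K$ comes locally
from a coherent sheaf on a transversal.  Such a $\mathcal K$ is
perfect.  So on $\CF$-sheaves the counit is invertible and $\DR_\CF$
takes perfect values.  Truncation gives the same for all perfect
crystals.
\end{proof}

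\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) combines Theorem~\ref{thm:extension} and
Proposition~\ref{prop:regular}.  Part (2) is Corollary~\ref{cor:ff}
for the pair $(\CO,M)$.  In part (3), $\CO_\CF=\C_U$.  Perfect
complexes over $\C_U$ are the complexes with locally constant
cohomology of finite total rank.  These are the infinity-local systems
with perfect fibers \cite{BS14,Hol15}.  The last formula is part (2)
for $M=\CO$, whose only exponent is $0<w(L)$.
\end{proof}

\section{Logarithmic foliations}

\subsection{Conical subvarieties}

The sheaf $\CF_Y$ is coherent and involutive, it equals $\CT$ off $Y$,
and $Y$ is a union of its leaves.  Suppose that $Y=Y_0\times B_1$ in a
weighted chart, with $Y_0$ defined by weighted homogeneous
polynomials.  By flatness of $\CO$ over $\C[z]$, the sheaf $\CF_Y$ is
generated by the $\partial_{y_l}$ and by the graded module of
polynomial fields preserving the ideal of $Y_0$.  That module contains
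$E$.  So the chart is conical provided that no nonzero field of
negative weight preserves this ideal.

\begin{prop}\label{prop:classes}
In cases \textup{(a)--(c)} of Theorem~\ref{thm:log}, the foliation
$\CF_Y$ is conical along $Y$.
\end{prop}

\begin{proof}
(a) The constant vector fields tangent to a cone form a vector space
$V$.  The cone is a product $Y_0\times V$, where $Y_0$ is a cone with
no nonzero constant tangent field.  Give all transverse coordinates
weight one.  Only constant fields then have negative weight, so the
chart is conical.  The ideals $I_k$ are the powers of the ideal of the
plaque, and do not depend on the chart.

(b) Smooth points are covered by (a).  At a singular point, choose
coordinates in which $Y$ is defined by a weighted homogeneous
polynomial $f$ of degree $d$ with all $w_i\leq d/2$.  This is possible
by \cite[Satz 1.3]{Sai71}.  If $\xi f=hf$, then $\xi-(h/d)E$ kills
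$f$.  The partial derivatives $f_i$ form a regular sequence, so the
fields killing $f$ are generated by the
$f_i\partial_{z_l}-f_l\partial_{z_i}$.  These have weights
$d-w_i-w_l\geq0$.  The leaf is a point, so one chart suffices.

(c) Let $X=\mathfrak h/G$ and $v\in\mathfrak h$.  The stabilizer $G_v$
is a reflection group.  Write
$\mathfrak h=\mathfrak h'\oplus\mathfrak h^{G_v}$ equivariantly.  Near
the image of $v$, the space $X$ is
$\mathfrak h'/G_v\times\mathfrak h^{G_v}$.  Take for $z$ the basic
invariants of $G_v$ on $\mathfrak h'$, weighted by their degrees.
Fields tangent to the discriminant correspond to invariant fields on
$\mathfrak h'$ \cite[Chapter 6]{OT92}.  One of negative weight would
be an invariant vector of $\mathfrak h'$, hence zero.  The ideal $I_k$
consists of the functions whose pullback to $\mathfrak h$ vanishes to
order at least $k$ along the preimage of the plaque.  It does not
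depend on the chart.
\end{proof}

\subsection{Necessity for isolated singularities}

The class used in the next proof is the one used for the classical
comparison problem in \cite{CMNC02,GS06}.  The analogous necessity
statement for Saito's complex is \cite[Corollary 1]{BaS22}.

\begin{prop}\label{prop:necessity}
Let $x$ be an isolated singular point of a reduced hypersurface $Y$,
and suppose that $(Y,x)$ is not quasi-homogeneous.  Then
$\CH^n_{\{x\}}(\CE(\CF))\neq0$ for every singular foliation
$\CF\subset\CF_Y$.
\end{prop}

\begin{proof}
Let $f$ be a reduced equation and let $\xi f=hf$.  The field $\xi$
vanishes at $x$, since its flow preserves the singular locus.  We
claim that its linear part has trace zero.

By Saito's theorem, $f$ does not belong to its Jacobian ideal
\cite{Sai71}.  Hence $h(x)=0$.  Let $\sigma$ be the semisimple part of
$\xi$ acting on the completed local ring.  It is a derivation that
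preserves every $\xi$-stable ideal.  In suitable formal coordinates
$\sigma=\sum\lambda_iz_i\partial_{z_i}$, and $\sum\lambda_i$ is the
trace in question.  It acts on $(f)/\mathfrak m(f)$ by $h(x)=0$.  The
component $g$ of $f$ of $\sigma$-weight zero therefore generates
$(f)$.

The series $g$ defines the same isolated singularity, so its partial
derivatives form a regular sequence.  The relation $\sigma g=0$ then
puts each $\lambda_iz_i$ in the Jacobian ideal $J(g)$.  Thus the image
of $\sigma$ lies in $J(g)$.  The Hessian determinant of $g$ is an
eigenvector of $\sigma$ with eigenvalue $-2\sum\lambda_i$.  It does
not lie in $J(g)$, since it generates the socle of the Milnor algebra.
This proves the claim.

Now $R\Gamma_{\{x\}}\CO=\CH^n_{\{x\}}(\CO)[-n]$, so
\[
 R\Gamma_{\{x\}}\CE(\CF)
 =\RHom_\CF\bigl(\CO,\CH^n_{\{x\}}(\CO)\bigr)[-n].
\]
Its cohomology in degree $n$ consists of the elements of
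$\CH^n_{\{x\}}(\CO)$ killed by $\CF$.  In holomorphic coordinates, let
$\delta$ be the class of $(z_1\cdots z_n)^{-1}$.  A field $\xi$
vanishing at $x$ satisfies
$\xi\delta=-(\operatorname{div}\xi)(x)\,\delta$.  By the claim,
$\delta$ is killed by $\CF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
The direct statements follow from Proposition~\ref{prop:classes} and
Theorem~\ref{thm:main}.  The converse follows from
Proposition~\ref{prop:necessity}, because $R\Gamma_{\{x\}}Rj_*=0$ for
$x\in Y$.
\end{proof}

\subsection{Logarithmic forms and superconnections}

Let $D$ be a reduced divisor such that $\CF_D$ is conical along $D$.
Lemma~\ref{lem:ce} and Theorem~\ref{thm:main} give a convergent
spectral sequence
\begin{equation}\label{eq:ss}
 E_1^{p,q}=\mathcal Ext^q_\CO\bigl(\mathbb L\Lambda^p\CF_D,\CO\bigr)
 \ \Longrightarrow\ R^{p+q}j_*\C .
\end{equation}
Its row $q=0$ is $\Omega^\bullet(\log D)$, since the terms of both are
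reflexive and they agree off the singular locus of $D$.  The other
rows therefore account for the whole failure of the classical
comparison theorem.

They vanish when $D$ is free, that is, when $\CF_D$ is locally free.
In that case ordinary logarithmic forms suffice to compute the direct
image of every local system, whatever its monodromy.

\begin{cor}\label{cor:super}
Suppose in addition that $D$ is free; for example, let $D$ be a free
hyperplane arrangement or a reflection discriminant.  Let
$\CL\in\Loc(X\setminus D)$.  Near each point of $X$ there are a graded
free $\CO$-module $P$ of finite total rank and a flat superconnection
\[
 \mathbb E=\sum_{p\geq0}\mathbb E^p,\qquad
 \mathbb E^p:P^i\longrightarrow\Omega^p(\log D)\otimes P^{i+1-p},
\]
such that
$\bigl(\Omega^\bullet(\log D)\otimes P,\mathbb E\bigr)\simeq Rj_*\CL$.
\end{cor}

\begin{proof}
Take $\g=\CF_D$ and $a=0$, and let $M$ be the canonical extension of
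$\CL$.  By Theorem~\ref{thm:main}(2),
$\Omega^\bullet(\log D)\otimes M\simeq Rj_*\CL$.  At a point $x$,
choose a bounded finite free model $P\to M_x$.  The algebra
$\Omega^\bullet(\log D)_x$ is flat over $\CO_x$.  Block's transfer
theorem \cite[Theorem 3.13]{Blo10} then extends the differential of
$P$ to a flat superconnection, and the map $P\to M_x$ to a closed
morphism.  These finitely many germs extend to a neighborhood.
Filtering by form degree shows that the morphism of total complexes is
a quasi-isomorphism.
\end{proof}

\section{Examples}

In this section all $a_L$ are zero.

\begin{example}[Normal crossings]
Let $D$ have normal crossings, and let $M$ be Deligne's extension of a
local system, with residue eigenvalues of real part in $[0,1)$.  Along
a stratum of codimension $m$, the Euler field acts by the sum of $m$
commuting residues.  The exponents have real parts in $[0,m)$, and
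$w=m$.  By uniqueness, $M$ is the canonical extension of
Theorem~\ref{thm:extension}.
\end{example}

\begin{example}[Three lines]\label{ex:lines}
Let $f=z_1z_2(z_1+z_2)$ and $D=\{f=0\}\subset\C^2$.  The foliation
$\CF_D$ has a basis consisting of $E$ and a field of weight one that
kills $f$.  Let $N=\CO e$ with $\nabla e=\frac23\frac{df}{f}\,e$.  Its
exponent along each line is $2/3$.  Its exponent at the origin is $2$,
which lies outside the strip $[0,2)$.

The class $(z_1z_2)^{-1}e\in\CH^2_{\{0\}}(N)$ is horizontal.  So
$\Omega^\bullet(\log D)\otimes N$ has nonzero local cohomology at the
origin, and does not compute $Rj_*\RH(N)$.  This class defines a
morphism of crystals $\C_0[-2]\to N$.  By the Koszul resolution, its
cone $M$ has underlying complex
\[
 \CO^2\xrightarrow{\ (z_1,z_2)\ }\CO
\]
in degrees $0$ and $1$, with exponents $1,1,0$ at the origin.  Thus
$M$ is the canonical extension.  It has $\CH^0(M)=N$ and
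$\CH^1(M)=\C_0$.
\end{example}

\begin{example}[The cone over a cubic]
Let $D=\{z_1^3+z_2^3+z_3^3=0\}\subset\C^3$.  Its link is a circle
bundle over an elliptic curve, so Saito's complex does not compute
$Rj_*\C$ \cite{HM98}.  By Theorem~\ref{thm:log}, $\CE(\CF_D)$ does.
Here $\CF_D$ is generated by $E$ and three fields of weight one,
subject to one relation of weight three.  That relation contributes a
generator of degree two to the Chevalley--Eilenberg algebra, and it
produces the rows $q>0$ of \eqref{eq:ss}.
\end{example}

\section{Beyond conical leaves}

Theorem~\ref{thm:main} does not cover every singular foliation.
Proposition~\ref{prop:necessity} shows that some hypothesis is needed
for a comparison with the regular part.  At an isolated hypersurface
singularity that is not quasi-homogeneous, no foliation tangent to the
hypersurface computes the cohomology of the complement.

The absence of negative weights is used in
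Theorem~\ref{thm:vanishing} and in Lemmas~\ref{lem:exp},
\ref{lem:sheaf} and~\ref{lem:raise}.  We do not know whether
$\CE(\CF_D)\simeq Rj_*\C$ for all locally quasi-homogeneous divisors.
The holomorphic setting is also essential.  Lemma~\ref{lem:euler}
fails for smooth functions on the line, where the Heaviside function
gives a local cohomology class killed by the Euler field.

\end{document}
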